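\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\eqdef}{\stackrel{\text{def}}{=}}
\newcommand{\n}{\nonumber\\}
\newcommand{\br}[2]{\langle #1;#2\rangle}
\newcommand{\bd}{{\boldsymbol\delta}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\inw}{\operatorname{in}_{\omega}}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\begin{document}

\title{\bf The Multivariable Exceptional ($X_\ell$) $q$-Racah Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Exceptional $q$-Racah polynomials are constructed in any number of variables
and for an arbitrary coupling constant, by turning the zeros of the deforming
polynomial into a second set of variables. They form a complete orthogonal
system for an explicit positive weight, their norms are explicit products,
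and they are Darboux transforms of Koornwinder polynomials. The one-variable
$X_\ell$ $q$-Racah polynomials and a multivariable exceptional Laguerre system
arise as limits.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Exceptional orthogonal polynomials in $n+\ell$ variables are obtained, for all
$n,\ell\ge1$, as the eigenfunctions of an exactly solvable system of
interacting particles in discrete quantum mechanics. The lowest polynomial has
degree $n\ell$, and yet the family is complete with respect to a positive
weight. The weight is a classical one divided by a polynomial which, away from
the free fermion point, is irreducible and involves all the variables.
At the end of their paper on the exceptional ($X_\ell$) ($q$)-Racah polynomials
\cite{os}, Odake and Sasaki asked whether a multivariable generalisation is
feasible. The present construction gives a positive answer.

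The one-variable theory began with G\'omez-Ullate, Kamran and Milson \cite{gkm}
and Quesne \cite{quesne}. It now includes the multi-indexed families
\cite{osmulti,duran} and, for differential operators, classification theorems
\cite{ggm}. In several variables, positive weights have been obtained from the
one-variable families by separation of variables, as in \cite{ptv}, or by
forming products and determinants. The quasi-invariant Hermite polynomials of
Feigin, Halln\"as and Veselov \cite{fhv} are truly multivariable, but they
require integer multiplicities and their weight is singular on the mirrors.
We know of no earlier exceptional counterpart, with a positive weight, of the
Koornwinder polynomials \cite{koo} or of the multivariable $q$-Racah
polynomials of van Diejen and Stokman \cite{vds} at general coupling.

The idea is as follows. In \cite{os} the potential functions are deformed by a
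polynomial $\xi_\ell$ with twisted parameters. Its $\ell$ zeros are the
equilibrium positions of a classical particle system \cite{osequi}. We quantise
these particles. There are then $n$ particles on a $q$-Racah grid, with shift
$q$ and coupling $t$, and $\ell$ particles on the unit circle, with shift $t$,
coupling $q$ and twisted parameters. At $t=1$ the second set can be frozen at
the zeros of $\xi_\ell$, and the polynomials of \cite{os} reappear.

Up to a gauge transformation, the resulting difference operator is known. It
is the deformed Koornwinder operator of Feigin and Silantyev \cite{fs} and Atai
\cite{atai}, a difference version of the deformed Calogero-Moser operators of
Sergeev and Veselov \cite{sv}. These operators are usually studied on an
algebra of quasi-invariants, which contains the constants, and the known
orthogonality relations in type $A$ \cite{ahl} use a contour integral with a
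complex weight. We work on a twisted module of quasi-invariants instead. The
twist removes the low degrees and allows a positive weight. The polynomials,
their completeness, their norms and the Darboux transformation are the new
results. For rational differential operators, intertwiners between deformed and
ordinary Calogero-Moser systems were found by Berest and Chalykh \cite{bc}.
The product formula in \S\,\ref{sec:shift} and the use of Newton polytopes are
modelled on Chalykh's work \cite{chalykh}.

Section two fixes the notation and section three collects the facts about
Koornwinder polynomials that are used. The main theorem is stated in section
four, where the polynomials are constructed and shown to be orthogonal.
Their norms, their completeness, the Darboux transformation and a recurrence
relation are derived in section five. Section six treats two limits, and
section seven contains some comments.

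%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{General Setting: two sets of variables}
\label{sec:setting}

Let $0<q,t<1$. We use the abbreviations
\begin{gather}
 s\eqdef(t/q)^{\frac12},\quad p\eqdef(qt)^{\frac12},\quad
 \eta(z)\eqdef z+z^{-1},\quad \varphi(z)\eqdef z-z^{-1},\quad
 [q]\eqdef\varphi(q^{\frac12}),\n
 \br zw\eqdef\eta(z)-\eta(w)=(z-w)\bigl(1-(zw)^{-1}\bigr).
\end{gather}
The variables are $X=(x_1,\ldots,x_n,y_1,\ldots,y_\ell)$. The group
$W=W_x\times W_y$ permutes and inverts the variables within each set. Let $R$
be the ring of $W$-invariant Laurent polynomials. Its elements are polynomials
in the sinusoidal coordinates $\eta(x_i),\eta(y_j)$, and `degree' means the
total degree in these.

For exponents $\kappa,\kappa'\in\mathbb Z^{n+\ell}$ we write $\kappa\le\kappa'$
if all the initial partial sums of $\kappa'-\kappa$ are non-negative. `Lower
terms' refers to this partial order, whose intervals are finite. The
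{\em leading exponent\/} of $f\in R$ is its lexicographically greatest exponent.
It belongs to the set $\Lambda$ of pairs $\nu=(\lambda,\mu)$ of partitions with
at most $n$ and $\ell$ parts. Unless stated otherwise, the coefficients of
operators are expanded in the region
$|x_1|\gg\cdots\gg|x_n|\gg|y_1|\gg\cdots\gg|y_\ell|\gg1$.
If $\omega$ assigns a positive weight to each variable, $\inw f$ denotes the
sum of the terms of $f$ of greatest weight. For $f\in R$ these terms have
non-negative exponents. We put
\begin{equation}
 \Xi\eqdef\prod_{i=1}^n\prod_{j=1}^\ell\br{x_i}{y_j},\qquad
 \bd\eqdef(\ell,\ldots,\ell;0,\ldots,0),\qquad
 \bd'\eqdef(0,\ldots,0;n,\ldots,n),
\end{equation}
so that $\Xi=X^{\bd}+\text{lower terms}$.

There are four more parameters $c_1,\ldots,c_4>0$. The Askey-Wilson parameters
of the two sets of particles differ by a twist:
\begin{gather}
 (a_1,\ldots,a_4)\eqdef q^{\frac12}(c_1,c_2,c_3,c_4),\qquad
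 (b_1,\ldots,b_4)\eqdef t^{\frac12}(c_1^{-1},c_2^{-1},c_3,c_4),
 \label{twist}\\
 \gamma\eqdef(c_1c_2c_3c_4)^{\frac12},\qquad \alpha\eqdef q^{\frac12}\gamma,
 \qquad\beta\eqdef\frac{t^{\frac12}\gamma}{c_1c_2},\qquad
 \alpha\beta=p\,c_3c_4 .
\end{gather}
To each $\nu=(\lambda,\mu)\in\mathbb Z^{n+\ell}$ we attach the spectral
variables $\hat X=(\hat x,\hat y)$ and the energy
\begin{gather}
 \hat x_i\eqdef\alpha t^{n-i}q^{\lambda_i},\qquad
 \hat y_j\eqdef\beta q^{\ell-j}t^{\mu_j},\qquad
 \cE_\nu\eqdef\gamma\bigl(\varpi(\hat X)-\varpi(\hat X)|_{\nu=0}\bigr),\\
 \varpi(X)\eqdef\frac1{[q]}\sum_i\eta(x_i)-\frac1{[t]}\sum_j\eta(y_j).
\end{gather}
The parameters are called {\em generic\/} if $q,t,\alpha,\beta$ are
algebraically independent over $\mathbb Q$. Then the $\cE_\nu$,
$\nu\in\mathbb Z^{n+\ell}$, are distinct, as one sees from the coefficients of
$\alpha$ and $\beta$. If $t=q$ and $q,\alpha,\beta$ are independent, the
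$\cE_\nu$ with $\nu\in\Lambda$ are still distinct.

For orthogonality we fix an integer $N\ge0$ and the parameter range
\begin{equation}
 c_1c_4=q^{-N-1}t^{1-n},\qquad 0<c_4<c_3<1<c_1<c_2,\qquad c_4<t^{\frac12}.
 \label{range}
\end{equation}
It is non-empty for all $q$ and $t$, and generic points are dense in it. We set
$\Lambda_N\eqdef\{\nu\in\Lambda\,|\,\lambda_1\le N\}$.

Call $\nu\in\Lambda$ {\em deep\/} if all the parts of $\lambda$ and of $\mu$,
and the gaps between them, are sufficiently large. The corresponding points
$\hat X$ are Zariski dense. The union of the ranges \eqref{range} over large
$N$ is Zariski dense in the parameter space. This gives a
{\em density principle\/}: a rational function of $\hat X$ and the parameters is
zero if, for each deep $\nu$, it vanishes for all large $N$ at the generic
points of \eqref{range}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
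\section{Original Systems: Koornwinder polynomials}
\label{sec:original}

The original system consists of two Koornwinder systems which do not interact.
With
\begin{equation}
 u(z)\eqdef z^{-1}(1-c_1z)(1-c_2z),\qquad v(z)\eqdef z^{-1}(1-c_3z)(1-c_4z),
\end{equation}
their potential functions are
\begin{alignat}{2}
 B_i^+&\eqdef\frac{u(z)v(z)}{\varphi(x_i)\varphi(z)}
 \prod_{k\ne i}\frac{\br{tx_i}{x_k}}{\br{x_i}{x_k}},&\qquad z&=q^{\frac12}x_i,\n
 B_j'^+&\eqdef\frac{u(z^{-1})v(z)}{\varphi(y_j)\varphi(z)}
 \prod_{k\ne j}\frac{\br{qy_j}{y_k}}{\br{y_j}{y_k}},&\qquad z&=t^{\frac12}y_j .
\end{alignat}
A superscript $-$ in place of $+$ always means that $x_i$, respectively $y_j$,
is inverted. Let $T_i:x_i\mapsto qx_i$ and $T'_j:y_j\mapsto ty_j$. The
similarity transformed Hamiltonian is
\begin{equation}
 \cH_0\eqdef\frac1{[q]}\sum_{i,\pm}B_i^\pm(T_i^{\pm1}-1)
 -\frac1{[t]}\sum_{j,\pm}B_j'^\pm(T_j'^{\pm1}-1).
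\end{equation}
Its eigenfunctions in $R$ are the products of monic Koornwinder polynomials
\cite{koo}:
\begin{equation}
 K_\nu\eqdef K_\lambda(x;a\,|\,q,t)\,K_\mu(y;b\,|\,t,q)=X^\nu+\text{lower terms},
 \qquad\cH_0K_\nu=\cE_\nu K_\nu\quad(\nu\in\Lambda).
\end{equation}
They form a basis of $R$ whenever these eigenvalues are distinct.

In the range \eqref{range} the variable $x$ runs over the finite grid
\begin{equation}
 x_i=\tau_iq^{m_i},\qquad\tau_i\eqdef a_4t^{n-i},\qquad
 N\ge m_1\ge\cdots\ge m_n\ge0,
\end{equation}
and $y$ runs over the torus $|y_j|=1$. The weights are \cite{vds,koo}
\begin{align}
 \Delta(x)&=\prod_i\frac{1-x_i^2}{(1-\tau_i^2)(\alpha t^{n-i})^{2m_i}}
 \prod_{r=1}^4\frac{(a_r\tau_i;q)_{m_i}}{(q\tau_i/a_r;q)_{m_i}}\n
 &\quad\times\prod_{i<k}\prod_{\epsilon=\pm1}
 \frac{1-x_ix_k^\epsilon}{1-\tau_i\tau_k^\epsilon}\,
 \frac{(t\tau_i\tau_k^\epsilon;q)_{m_i+\epsilon m_k}}
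 {(qt^{-1}\tau_i\tau_k^\epsilon;q)_{m_i+\epsilon m_k}},\\
 \Delta'(y)&=\prod_j\frac{(y_j^{\pm2};t)_\infty}{\prod_r(b_ry_j^{\pm1};t)_\infty}
 \prod_{j<k}\frac{(y_j^{\pm1}y_k^{\pm1};t)_\infty}
 {(qy_j^{\pm1}y_k^{\pm1};t)_\infty},
\end{align}
where $\pm$ inside an infinite product indicates a product over all the signs.
We have $\Delta'\ge0$ because $0<b_r<1$. We have $\Delta>0$ because its only
negative factors are those of $(a_1\tau_i,a_2\tau_i;q)_{m_i}$, which come in
pairs. Let $(f,g)_0$ be the integral of $fg$ against $\Delta\Delta'$, normalised
by $(1,1)_0=1$. The following known facts will be used.

\medskip\noindent
{\bf(K1)} \cite{vds} On the grid, $B_i^\pm$ vanishes when $T_i^{\pm1}$ leaves the
grid, and $\Delta B_i^+=T_i(\Delta B_i^-)$ when $T_i$ stays in it.

\medskip\noindent
{\bf(K2)} \cite{koo,vds,vdself,sahi} For $\nu,\nu'\in\Lambda$ one has
$(K_\nu,K_{\nu'})_0=h_\nu\delta_{\nu\nu'}$ with $h_\nu=h_\lambda h'_\mu$.
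Here, with $\alpha_i=\alpha t^{n-i}$,
\begin{align}
 h_\lambda&=\prod_i\frac{(qt^{n-i},\alpha^2t^{n-i};q)_{\lambda_i}
 \prod_{r<r'}(a_ra_{r'}t^{n-i};q)_{\lambda_i}}
 {(\alpha_i^2,q\alpha_i^2;q)_{2\lambda_i}}\n
 &\quad\times\prod_{i<k}\prod_{\epsilon=\pm1}
 \frac{(t\alpha_i\alpha_k^\epsilon,qt^{-1}\alpha_i\alpha_k^\epsilon;q)
 _{\lambda_i+\epsilon\lambda_k}}
 {(\alpha_i\alpha_k^\epsilon,q\alpha_i\alpha_k^\epsilon;q)
 _{\lambda_i+\epsilon\lambda_k}},
 \label{hnorm}
\end{align}
and $h'_\mu$ is obtained by the replacement
$(n,q,t,a,\alpha)\to(\ell,t,q,b,\beta)$.

\medskip\noindent
{\bf(K3)} \cite{vdcomm} For each $e\in R$ there is a finite order difference
operator $L_e$ with rational coefficients such that $L_eK_\nu=e(\hat X)K_\nu$.

\medskip\noindent
{\bf(K4)} \cite{vdself,sahi} Treat the parameters as indeterminates. Let $k_\nu$
be the value of $K_\nu$ at $x_i=a_4t^{n-i}$, $y_j=b_4q^{\ell-j}$, and let
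$\tilde K_\nu\eqdef K_\nu/k_\nu$. For fixed $\kappa$ the ratio
$k_{\nu+\kappa}/k_\nu$ is rational in $\hat X$. Let $\mathbb D$ be the ring of
finite sums $\sum_\kappa r_\kappa(\hat X)\hat T^\kappa$, where the $r_\kappa$ are
rational and $\hat T^\kappa:\nu\mapsto\nu+\kappa$. The group $W$ acts on
$\mathbb D$ through its action on $\hat X$. The Pieri formulas state that for
each $g\in R$ there is a {\em $W$-invariant\/} $M_g\in\mathbb D$ with
$g\tilde K_\nu=(M_g\tilde K)_\nu$ for deep $\nu$.

\medskip
In the range \eqref{range} we have $\alpha^2>q^{-2N-1}t^{2-2n}$, and no factor
in \eqref{hnorm} or in $h'_\mu$ vanishes for $\nu\in\Lambda_N$. Thus
$0<h_\nu<\infty$ for these $\nu$. For $\lambda_1>N$ and generic parameters,
$h_\nu=0$. Since $\Xi K_\nu=K_{\nu+\bd}+\text{lower terms}$, (K2) with large $N$
shows that
\begin{equation}
 \text{the coefficient of $K_\nu$ in $\Xi K_{\nu+\bd}$ is }
 h_{\nu+\bd}/h_\nu\ne0 .
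 \label{lowest}
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Deformed Systems: multivariable $X_\ell$ $q$-Racah polynomials}
\label{sec:deformed}

Each set of variables deforms the potential functions of the other set:
\begin{equation}
 A_i^+\eqdef B_i^+\prod_j\frac{\br{sx_i}{y_j}}{\br{px_i}{y_j}},\qquad
 A_j'^+\eqdef B_j'^+\prod_i\frac{\br{y_j/s}{x_i}}{\br{py_j}{x_i}}.
 \label{Adef}
\end{equation}
With $\rho(z)\eqdef v(z^{-1})/v(z)$, the deformed Hamiltonian is
\begin{equation}
 \cH\eqdef\frac1{[q]}\sum_{i,\pm}A_i^\pm(T_i^{\pm1}-1)
 -\frac1{[t]}\sum_{j,\pm}A_j'^\pm
 \bigl(T_j'^{\pm1}-\rho(t^{\frac12}y_j^{\pm1})\bigr)+C .
 \label{Hdef}
\end{equation}
The expansions of $A_i^\pm$ and $A_j'^\pm$ begin with the constants
$\gamma(\alpha t^{n-i}q^{-\ell})^{\pm1}$ and $\gamma(\beta q^{\ell-j})^{\pm1}$.
We can therefore fix the constant $C$ so that
\begin{equation}
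 \cH X^{\nu+\bd}=\cE_\nu X^{\nu+\bd}+\text{lower terms}\qquad
 (\nu\in\mathbb Z^{n+\ell}).
 \label{tri}
\end{equation}
The operator will act on the space $\cM$ of those $f\in R$ which satisfy
\begin{equation}
 v(z)\,f(q^{\frac12}z,t^{\frac12}z)
 =v(z^{-1})\,f(q^{-\frac12}z,t^{-\frac12}z).
 \label{QI}
\end{equation}
Here the displayed arguments are any pair $(x_i,y_j)$, and the equation is to
hold identically in $z$ and in the other variables. The deformed inner product
is
\begin{equation}
 (f,g)\eqdef(f/Q,g)_0,\qquad
 Q\eqdef\prod_{i,j}\br{sx_i}{y_j}\br{x_i/s}{y_j}
 =\prod_{i,j}\br{sy_j}{x_i}\br{y_j/s}{x_i}.
 \label{Qdef}
\end{equation}
On the grid $0<s^{\pm1}x_i<1$, so that $Q>0$ on the support of the measure. Since
$Q$ vanishes at both points in \eqref{QI}, we have $QR\subset\cM$.

\bigskip\noindent
{\bf Theorem.} {\it Let $n,\ell\ge1$, $N\ge0$ and $0<q,t<1$. For all parameters
in the range \eqref{range} there are real polynomials
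\begin{equation}
 P_\nu=X^{\nu+\bd}+\text{lower terms}\ \in\cM,\qquad
 \cH P_\nu=\cE_\nu P_\nu\qquad(\nu\in\Lambda_N),
 \label{eigen}
\end{equation}
which satisfy the orthogonality relation
\begin{equation}
 (P_\nu,P_{\nu'})=\delta_{\nu\nu'}\,h_\nu\prod_{i=1}^n\prod_{j=1}^\ell
 \frac{\br{\hat x_i/s}{\hat y_j}}{\br{s\hat x_i}{\hat y_j}} .
 \label{norm}
\end{equation}
They are complete in the Hilbert space of $W_y$-invariant functions with the
positive weight $\Delta\Delta'/Q$.

For generic parameters the $P_\nu$ exist for all $\nu\in\Lambda$ and obey a
recurrence relation with $2(n+\ell)+1$ terms. For indeterminate parameters
there are finite order difference operators, independent of $\nu$, which send
$K_\nu$ to a non-zero multiple of $P_\nu$ and conversely, and $\cH$ is completely
integrable.}

\bigskip
We call $P_\nu$ the {\em multivariable exceptional $q$-Racah polynomial\/}. Its
degree is $|\nu|+n\ell$, where $|\nu|$ is the sum of the parts. For $n=\ell=1$
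the lowest member is
\[
 P_0\propto t^{-\frac12}(1-tc_3c_4)\,\eta(x)-q^{-\frac12}(1-qc_3c_4)\,\eta(y)
 +\varphi(s)(c_3+c_4).
\]
For $t\ne q$ the zeros of $Q$ are simple and form the $W$-orbit of the single
hypersurface $y_1=sx_1$. Hence $Q$ is irreducible in $R$. As $Q\in\cM$ and
$\deg P_0<\deg Q$, the elements of $\cM$ have no common factor. The missing
degrees are therefore not the effect of a gauge transformation.

The existence and the orthogonality are proved in this section, and the
remaining assertions in the next one.

\subsection{Invariance of $\cM$}

We show that $\cH\cM\subset\cM$ for all $0<q,t<1$. Let $f\in\cM$ and put
\[
 \Pi(z)\eqdef\prod_{k\ge2}\frac{\br{tq^{-\frac12}z}{x_k}}{\br{q^{-\frac12}z}{x_k}}
 \prod_{k\ge2}\frac{\br{t^{\frac12}q^{-1}z}{y_k}}{\br{t^{\frac12}z}{y_k}} .
\]
The function $\cH f$ is $W$-invariant and has at most simple poles. Invariance
excludes poles on the mirrors of $W$. At $qx_i^2=1$ we have $T_if=f$, and at
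$ty_j^2=1$ we have $T'_jf=f$ and $\rho=1$, so there is no pole there either.
Up to the action of $W$ only the divisor $px_1y_1=1$ remains. Parametrise it by
$(x_1,y_1)=(q^{-\frac12}z,t^{-\frac12}z^{-1})$. The singular coefficients are
$A_1^+/[q]$ and $A_1'^+/[t]$. After multiplication by $1-(px_1y_1)^{-1}$ they
take the values $v(z)\Gamma$ and $v(z^{-1})\Gamma$, where
\[
 \Gamma=\frac{u(z)\Pi(z)(t^{\frac12}x_1-q^{\frac12}y_1)}
 {\varphi(x_1)\varphi(y_1)\varphi(z)} .
\]
The unshifted terms cancel because $v(z^{-1})\rho(z^{-1})=v(z)$. The shifted
terms give $\Gamma\bigl(v(z)T_1f-v(z^{-1})T'_1f\bigr)$, which is zero by
\eqref{QI}. Thus $\cH f\in R$.

Next, \eqref{QI} says that
$f^\flat(z)\eqdef v(z^{-1})f(q^{-\frac12}z,t^{-\frac12}z)$ is {\em even\/}, that
is, invariant under $z\to z^{-1}$. We compute $(\cH f)^\flat$ at
$(x_1,y_1)=(q^{-\frac12}z,t^{-\frac12}z)$. For $k\ge2$, the factors of $A_k^+$
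and $A_k'^+$ which depend on $z$ reduce to
\[
 \frac{\br{tq^{-\frac12}x_k}{z}}{\br{q^{\frac12}x_k}{z}}
 \qquad\text{and}\qquad
 \frac{\br{qt^{-\frac12}y_k}{z}}{\br{t^{\frac12}y_k}{z}} .
\]
These are even, so all the terms with $k\ge2$ contribute even functions. The
other coefficients are
\[
 A_1^-=A_1'^-=0,\quad \frac{A_1^+}{[q]}=v(z)\Omega(z),\quad
 -\frac{A_1'^+}{[t]}=v(z)\Omega(z^{-1}),\quad
 \Omega(z)\eqdef\frac{\varphi(s)u(z)\Pi(z)}{[q][t]\varphi(z)^2}.
\]
Their contribution is
\begin{align*}
 &v(z)v(z^{-1})\Bigl(\Omega(z)f(q^{\frac12}z,t^{-\frac12}z)
 +\Omega(z^{-1})f(q^{-\frac12}z,t^{\frac12}z)\Bigr)\\
 &\quad-\bigl(v(z)\Omega(z)+v(z^{-1})\Omega(z^{-1})\bigr)f^\flat(z),
\end{align*}
which is also even. Hence $\cH f\in\cM$.

\subsection{Eigenpolynomials}
\label{sec:exist}

We first show that {\em the leading exponent of a non-zero $f\in\cM$ lies in
$\Lambda+\bd$\/}, provided that $c_3c_4<1$ or that the parameters are
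indeterminates. The value $t=1$ is allowed here. If $\omega(x_i)=\omega(y_j)$,
the terms of greatest weight in \eqref{QI} give
\begin{equation}
 c_3c_4\,(\inw f)(q^{\frac12}z,t^{\frac12}z)
 =(\inw f)(q^{-\frac12}z,t^{-\frac12}z).
 \label{QItop}
\end{equation}
Since $c_3c_4q^At^B\ne1$ for $A,B\ge0$, such an $\inw f$ is never a monomial.
Choose $\omega$ with rationally independent entries, decreasing so steeply that
$\inw f$ is the leading term. Now let $\omega(x_n)$ decrease to zero. The
greatest weight of a term of $f$ is a convex piecewise linear function of
$\omega(x_n)$. Its slope is the exponent of $x_n$ in $\inw f$, a non-negative
integer. At each of the $\ell$ values $\omega(y_j)$ the maximum is attained by
at least two terms, and by rational independence they have different exponents
of $x_n$. So the slope drops at least $\ell$ times. Its initial value is
therefore at least $\ell$, as claimed.

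At $t=q$ the space $\cM$ contains $\Xi R$, and so $\cM=\Xi R$. Moreover
\begin{equation}
 \cH=\Xi\circ\cH_0\circ\Xi^{-1},\qquad Q=\Xi^2\qquad(t=q).
 \label{free}
\end{equation}
Indeed, the shift terms agree by \eqref{Adef}. Both operators annihilate $\Xi$,
because $\cH\Xi\in\cM$ has only exponents lower than $\bd$ by \eqref{tri}.

We now show that {\em every element of $\Lambda+\bd$ is a leading exponent\/} when
the parameters are indeterminates. Let $\mathcal O$ be the ring of rational
functions of $q^{\frac12},t^{\frac12},c_r^{\frac12}$ without a pole along
$t^{\frac12}=q^{\frac12}$. Let $\cM_{\mathcal O}$ consist of the elements of $\cM$
with coefficients in $\mathcal O$. It is stable under $\cH$. Its image at $t=q$
has the form $\Xi J$, where $\Xi R\subset J\subset R$ and $J$ is stable under
$\cH_0$ by \eqref{free}. The spectrum of $\cH_0$ on $R$ is simple at $t=q$, so
$J$ is spanned by some of the $K_\nu$. By \eqref{lowest}, which also holds at
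$t=q$, it contains all of them.

Given $\nu\in\Lambda$, it follows that $\Xi K_\nu$ is the image of an element of
$\cM_{\mathcal O}$, say of degree $d$. The elements of $\cM_{\mathcal O}$ of degree
at most $d$ form an $\cH$-stable free $\mathcal O$-module of finite rank. By
\eqref{tri}, the roots of the characteristic polynomial of $\cH$ on this module
are the $\cE_{\nu'}$ for which $\nu'+\bd$ is a leading exponent. At $t=q$ one of
the roots must be $\cE_\nu$. Since $\nu'\in\Lambda$, this forces $\nu'=\nu$.

Thus $\cH$ is triangular on $\cM$ with the distinct eigenvalues $\cE_\nu$,
$\nu\in\Lambda$, and it has an eigenbasis $\{P_\nu\}$. By \eqref{tri}, a Laurent
polynomial eigenfunction with eigenvalue $\cE_\nu$ has $\nu+\bd$ as its only
maximal exponent. Its coefficients are found recursively, by dividing by
differences of energies. Hence $P_\nu$ is unique, has the form \eqref{eigen},
and can be evaluated at all generic parameters.

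To reach the other parameter values, let $f_\nu\in\cM$ be the element in which
$X^{\nu'+\bd}$ has the coefficient $\delta_{\nu\nu'}$ for all $\nu'\in\Lambda$.
For generic parameters it equals $P_\nu$ plus a combination of the $P_{\nu'}$
with $\nu'<\nu$. In degree at most $|\nu|+n\ell$, the conditions on $f_\nu$ form
a linear system which depends continuously on the parameters. Its matrix is
injective by the first claim above, and it is solvable on a dense set.
Therefore
\begin{equation}
 f_\nu\ \text{ exists and is continuous for }\ 0<q<1,\ \ 0<t\le1,\ \ c_3c_4<1 ,
 \label{flat}
\end{equation}
and the $f_\nu$ form a basis of $\cM$ there.

\subsection{Hermiticity}

In the range \eqref{range} we have $(\cH f,g)=(f,\cH g)$ for $f,g\in R$. For the
shifts of $x_i$ this follows from (K1) and the identity
$A_i^+/(B_i^+Q)=T_i\bigl(A_i^-/(B_i^-Q)\bigr)$. For the shift of $y_j$ put
$z=t^{\frac12}y_j$. Up to a factor independent of $z$, the function
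$\Delta'A_j'^+/Q$ equals
\[
 \frac{(tz^{\pm2};t)_\infty}{\prod_r(t^{\frac12}b_rz^{\pm1};t)_\infty}
 \prod_{k\ne j}\frac{(t^{\frac12}z^{\pm1}y_k^{\pm1};t)_\infty}
 {(qt^{\frac12}z^{\pm1}y_k^{\pm1};t)_\infty}
 \prod_i\frac1{\br{q^{\frac12}z}{x_i}\br{q^{-\frac12}z}{x_i}} .
\]
It is even in $z$. It has no pole in $t^{\frac12}\le|z|\le1$, because
$q^{-\frac12}x_i\le c_4<t^{\frac12}$. It is integrated against
$f|_{y_j=t^{1/2}z}\,g|_{y_j=t^{-1/2}z}$. We move the contour to $|z|=1$, where
the substitution $z\to z^{-1}$ exchanges $f$ and $g$. The term with $T_j'^{-1}$
gives the same integral. This proves the symmetry, and with it the
orthogonality of the $P_\nu$, $\nu\in\Lambda$, at the generic points of
\eqref{range}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Intertwining Relations}
\label{sec:intertwine}

The two systems are related by a difference operator in the {\em spectral\/}
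variables. The main step is to prove that this operator, suitably normalised,
is $W$-invariant. We write
\begin{equation}
 \sigma\eqdef\prod_{i,j}\br{s\hat x_i}{\hat y_j},\qquad
 \sigma^*\eqdef\prod_{i,j}\br{\hat x_i/s}{\hat y_j},\qquad
 \sigma'\eqdef\prod_{i,j}\br{\hat y_j/s}{\hat x_i}.
\end{equation}
None of these vanishes for generic parameters.

\subsection{Connection coefficients}

For generic parameters the recursion of \S\,\ref{sec:exist} defines formal
eigenseries $K_\nu=X^\nu+\cdots$ of $\cH_0$ and $P_\nu=X^{\nu+\bd}+\cdots$ of
$\cH$ for every $\nu\in\mathbb Z^{n+\ell}$. Expand
\begin{equation}
 P_\nu=\sum_{\kappa\le\bd}F_\kappa(\nu)K_{\nu+\kappa},\qquad
 QK_\nu=\sum_{\kappa\le\bd}G_\kappa(\nu)P_{\nu+\kappa},\qquad F_\bd=G_\bd=1,
 \label{FG}
\end{equation}
and set $F_\kappa=G_\kappa=0$ for the other $\kappa$. These coefficients are
rational in $\hat X$ and the parameters. Apart from monomials, $[q]$ and $[t]$,
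their denominators contain only differences
$\cE_{\nu+\kappa'}-\cE_{\nu+\kappa''}$ with $\kappa'\ne\kappa''$. They can
therefore be evaluated at every $\nu$ and all generic parameters. For
$\nu\in\Lambda$, \eqref{FG} gives the finite expansions in the bases of $R$ and
$\cM$. The identity $(P_\nu,QK_{\nu+\kappa})=(P_\nu,K_{\nu+\kappa})_0$ now reads
\begin{equation}
 G_{-\kappa}(\nu+\kappa)\,(P_\nu,P_\nu)=F_\kappa(\nu)\,h_{\nu+\kappa}
 \qquad(\nu,\ \nu+\kappa\in\Lambda).
 \label{pair}
\end{equation}
By the density principle, $F_\kappa=0$ outside the finite interval
$-\bd\le\kappa\le\bd$.

One more coefficient can be found explicitly:
\begin{equation}
 F_{\bd'}=\sigma'/\sigma .
 \label{Fdp}
\end{equation}
To prove this, take $\nu\in\Lambda$ and a generic $\omega$ which decreases along
$x$ and along $y$, the two sets being interlaced in any way. Let
$\bd^\omega=(d_1,\ldots,d_n;d'_1,\ldots,d'_\ell)$ be the exponent of $\inw\Xi$.
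In the corresponding asymptotic region
\[
 A_i^\pm\to\gamma(\alpha t^{n-i}q^{-d_i})^{\pm1},\quad
 A_j'^\pm\to\gamma(\beta q^{\ell-j}t^{-d'_j})^{\pm1},\quad
 \rho(t^{\frac12}y_j^{\pm1})\to(c_3c_4)^{\mp1}.
\]
The unshifted part of $\cH$ thus tends to
\[
 C-\frac\gamma{[q]}\sum_i\eta(\alpha t^{n-i}q^{-d_i})
 +\frac\gamma{[t]}\sum_j\eta(\alpha p^{-1}q^{j-\ell}t^{d'_j}).
\]
When $y_j$ overtakes $x_i$, the number $d_i$ drops from $\ell-j+1$ to $\ell-j$
and $d'_j$ rises from $n-i$ to $n-i+1$. The last two terms change by
$\mp\gamma\varphi(\alpha t^{n-i}q^{j-\ell-\frac12})$, so the limit does not
depend on $\omega$. Hence \eqref{tri} holds in every region, with $\bd^\omega$
in place of $\bd$ and with terms of smaller weight in place of lower terms.
It follows that $\inw P_\nu$ is a multiple of $X^{\nu+\bd^\omega}$.

Now let $\omega$ be generic on the wall $\omega(x_i)=\omega(y_j)$. The exponents
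of $\inw P_\nu$ lie on the segment joining the top exponents of the two adjacent
regions, and these are one step apart. So, up to a monomial in the other
variables,
\[
 \inw P_\nu=x_i^Ay_j^B(r\,x_i+r'y_j),\qquad
 A=\lambda_i+\ell-j,\quad B=\mu_j+n-i .
\]
Since $\hat x_i\hat y_j=p\,c_3c_4q^At^B$, equation \eqref{QItop} gives
\[
 \frac{r'}{r}=-\frac{\hat x_i\hat y_j-s}{s\hat x_i\hat y_j-1}
 =\frac{\br{\hat y_j/s}{\hat x_i}}{\br{s\hat x_i}{\hat y_j}} .
\]
We let each $y_j$ overtake each $x_i$ once. The top term of $P_\nu$ in the final
region is then $(\sigma'/\sigma)X^{\nu+\bd'}$. The top term of each $K_{\nu'}$ is
$X^{\nu'}$ in all these regions, and \eqref{Fdp} follows.

\subsection{Weyl group invariance}

In this subsection the parameters are indeterminates. Define
\begin{equation}
 \mathcal S\eqdef\sigma\sum_\kappa F_\kappa\,\frac{k_{\nu+\kappa}}{k_\nu}\,
 \hat T^\kappa\in\mathbb D,\qquad
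 \tilde P_\nu\eqdef\frac{\sigma P_\nu}{k_\nu}=(\mathcal S\tilde K)_\nu .
 \label{Sdef}
\end{equation}
We claim that {\em $\mathcal S$ is $W$-invariant\/}.

The $2(n+\ell)$ functions $T_i^{\pm1}\varpi$, $T_j'^{\pm1}\varpi$ are distinct.
By the Vandermonde determinant, $\cH$ is in a unique way a combination of $1$ and
$\cH_0\circ\varpi^m$, $0\le m<2(n+\ell)$, with rational coefficients on the
left. By uniqueness these coefficients are $W$-invariant. Clearing the
denominators, we obtain
\[
 g\cH=g'+\sum_mg_m\,\cH_0\circ\varpi^m,\qquad g,g',g_m\in R,\quad g\ne0 .
\]
Regard $\cE=\cE_\nu$ as a $W$-invariant function of $\hat X$. By (K4),
$g\cH\tilde K_\nu=(\mathcal Y\tilde K)_\nu$ for deep $\nu$, where
$\mathcal Y\eqdef M_{g'}+\sum_mM_\varpi^m\,\cE\,M_{g_m}$ is $W$-invariant. Thus for
every $\mathcal D\in\mathbb D$
\[
 g(\cH-\cE_\nu)(\mathcal D\tilde K)_\nu
 =\bigl((\mathcal D\mathcal Y-\cE\,\mathcal DM_g)\tilde K\bigr)_\nu
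\]
at all deep $\nu$ which avoid the poles of the coefficients. Consider the
equation
\begin{equation}
 \mathcal D\mathcal Y=\cE\,\mathcal DM_g .
 \label{Deq}
\end{equation}
It is solved by $\mathcal S$. For any solution, $(\mathcal D\tilde K)_\nu$ is a
multiple of $P_\nu$, by the uniqueness proved in \S\,\ref{sec:exist}. Hence the
solutions are exactly the $\chi\mathcal S$ with $\chi$ rational in $\hat X$. As
\eqref{Deq} is $W$-invariant, $w(\mathcal S)=\chi_w\mathcal S$ for each $w\in W$.

The subgroup $W_y$ fixes $\bd$ and the coefficient $\sigma k_{\nu+\bd}/k_\nu$ of
$\hat T^{\bd}$, since the ratio of the $k$'s depends only on $\hat x$. So
$\chi_w=1$ on $W_y$. By \eqref{Fdp}, the coefficient of $\hat T^{\bd'}$ is
$\sigma'k_{\nu+\bd'}/k_\nu$. Both this coefficient and $\bd'$ are fixed by $W_x$.
So $\chi_w=1$ on $W_x$ too, and the claim is proved.

\subsection{Norms and completeness}

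The coefficient of $\hat T^{\bd}$ in $\mathcal S$ is $\sigma$ times that in
$M_\Xi$. Both operators are invariant under the inversion of all the variables,
which sends $\sigma$ to $\sigma^*$. Hence the coefficient of $\hat T^{-\bd}$ in
$\mathcal S$ is $\sigma^*$ times that in $M_\Xi$. In view of \eqref{lowest}, this
means
\[
 F_{-\bd}(\nu)=\frac{\sigma^*}{\sigma}\,\frac{h_\nu}{h_{\nu-\bd}} .
\]
Equation \eqref{pair} with $\kappa=-\bd$ now gives
$(P_\nu,P_\nu)=h_\nu\sigma^*/\sigma$ for deep $\nu$, large $N$ and generic
parameters. We insert this into \eqref{pair} with $\kappa=\bd'$. By the density
principle,
\begin{equation}
 G_{-\bd'}(\nu+\bd')=\frac{\sigma'}{\sigma^*}\,
 \frac{h'_{\mu+(n,\ldots,n)}}{h'_\mu}
 \label{Gdp}
\end{equation}
is an identity of rational functions. For every $\nu\in\Lambda$, every $N$ and
every generic point of \eqref{range}, both sides are finite and the right-hand
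side is non-zero. We can therefore solve \eqref{pair} with $\kappa=\bd'$ for the
norm, and we obtain \eqref{norm} for all $\nu\in\Lambda$. In particular $P_\nu$
vanishes on the support if $\lambda_1>N$. For $g\in R$ we thus have, on the
support,
\begin{equation}
 Qg=\sum_{\nu\in\Lambda_N,\ |\nu|\le\deg g+n\ell}
 \frac{(Qg,P_\nu)}{(P_\nu,P_\nu)}\,P_\nu .
 \label{parseval}
\end{equation}

It remains to remove the genericity assumption. For $\nu\in\Lambda_N$ and all
parameters in \eqref{range},
\[
 s^{\pm1}\hat x_i\hat y_j<1,\qquad
 s^{\pm1}\hat x_i/\hat y_j\ge s^{\pm1}c_2/(p\,c_4)>1 .
\]
So $h_\nu\sigma^*/\sigma$ is continuous and non-zero on the whole range. The Gram
determinant of $\{f_{\nu'}\}_{\nu'<\nu}$ is the product of these numbers over
$\nu'<\nu$, first at generic points and then everywhere by \eqref{flat}.
Hence $f_\nu$ minus its orthogonal projection on the lower $f_{\nu'}$ is
continuous on the whole range. It equals $P_\nu$ at generic points, and it
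defines $P_\nu$ at the others. Equations \eqref{eigen}, \eqref{norm} and
\eqref{parseval} extend by continuity.

The support is compact and $R$ separates its $W_y$-orbits. By the
Stone-Weierstrass theorem and the positivity of $Q$, the space $QR$ is dense in
the Hilbert space. Completeness now follows from \eqref{parseval}. Thus $\cH$
is essentially self-adjoint on $\cM$ and isospectral with $\cH_0$.

\subsection{Shift operators and the recurrence relation}
\label{sec:shift}

The parameters are again indeterminates. By \eqref{pair} and \eqref{norm},
$G_\kappa$ also vanishes outside $-\bd\le\kappa\le\bd$. Let $Z$ be the union of
the $W$-orbits of the non-zero points of this interval, and write
\[
 \prod_{\kappa\in Z}(\varepsilon-\cE_{\nu+\kappa})
 =\sum_m\varepsilon^m\pi_m(\hat X),\qquad\pi_m\in R .
\]
With the operators of (K3), the forward and backward shift operators are
\begin{equation}
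 \hat{\mathcal F}\eqdef\sum_m\cH^m\circ Q\circ L_{\pi_m},\qquad
 \hat{\mathcal B}\eqdef\sum_mL_{\pi_m}\circ\cH^m .
\end{equation}
When they are applied to $K_\nu$ and $P_\nu$, every term of \eqref{FG} with
$\kappa\ne0$ is annihilated, since $Z=-Z$. With
$z_\nu\eqdef\prod_{\kappa\in Z}(\cE_\nu-\cE_{\nu+\kappa})\ne0$ we find
\begin{equation}
 \hat{\mathcal F}K_\nu=z_\nu G_0(\nu)P_\nu,\qquad
 \hat{\mathcal B}P_\nu=z_\nu F_0(\nu)K_\nu\qquad(\nu\in\Lambda).
\end{equation}
These constants are non-zero. Indeed $G_0=F_0\sigma/\sigma^*$ by \eqref{pair}, and
at $t=q$, in the range \eqref{range} with $N\ge\lambda_1$, we have
$F_0(\nu)=(\Xi K_\nu,K_\nu)_0/h_\nu>0$. A difference operator which annihilates
$QR$ is zero, because the shifts of a general point lie in different
$W$-orbits. Therefore
\begin{equation}
 \cH\hat{\mathcal F}=\hat{\mathcal F}\cH_0,\qquad
 \hat{\mathcal B}\cH=\cH_0\hat{\mathcal B}.
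\end{equation}
For the same reason the operators $\hat{\mathcal F}L_e\hat{\mathcal B}$, $e\in R$,
commute with $\cH$ and with each other. Their eigenvalues are
$z_\nu^2F_0G_0\,e(\hat X)$, so $n+\ell$ of them are algebraically independent.
This is the complete integrability.

Finally, $\varpi$ takes the same value at the two points in \eqref{QI}, so that
$\varpi\cM\subset\cM$. Let $e_i,e'_j$ be the unit vectors and expand
$\varpi P_\nu=\sum_{\kappa\le e_1}J_\kappa(\nu)P_{\nu+\kappa}$ as in \eqref{FG}.
Multiplication by $\varpi$ is symmetric, so $J_\kappa=0$ unless $\kappa\ge-e_1$.
Thus $\varpi\tilde P=\mathcal J\tilde P$ for some $\mathcal J\in\mathbb D$, and
\eqref{Sdef} gives $\mathcal J\mathcal S=\mathcal SM_\varpi$. Since $\mathbb D$ has
no zero divisors, $\mathcal J$ is $W$-invariant. A $W$-stable set of exponents
$\kappa\le e_1$ can contain only $0,\pm e_i,\pm e'_j$. For all $\nu\in\Lambda$ and
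generic parameters we arrive at
\begin{equation}
 \varpi P_\nu=J_0(\nu)P_\nu+\sum_{i,\pm}J_{\pm e_i}(\nu)P_{\nu\pm e_i}
 +\sum_{j,\pm}J_{\pm e'_j}(\nu)P_{\nu\pm e'_j},
 \label{rec}
\end{equation}
in which the terms with index outside $\Lambda$ have zero coefficient. This
completes the proof of the theorem.

Comparing the top terms in the two extreme regions, one also finds that the
coefficients of $\hat T^{e_1}$ and $\hat T^{e'_1}$ in $\mathcal J$ are those in
$M_\varpi$ multiplied by $\sigma(\nu)/\sigma(\nu+e_1)$ and
$\sigma'(\nu)/\sigma'(\nu+e'_1)$. These are exactly the deforming factors in
\eqref{Adef}, with $\hat X$ in place of $X$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Other $X_\ell$ Polynomials: one-variable $q$-Racah, multivariable
Laguerre}
\label{sec:other}

\subsection{One-variable $q$-Racah}

Let $t\to1$ with $q$ and the $c_r$ fixed. Let $\xi(z)=\prod_j\br z{y_j^*}$ be the
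monic Askey-Wilson polynomial of degree $\ell$ with base $q$ and parameters
$(c_1^{-1},c_2^{-1},c_3,c_4)$. The parameters $(a,b,c,d)$ of \cite{os} and their
grid variable, which we call $m$, correspond to ours by
\[
 (a_1,a_2,a_3,a_4)=q^{\frac\ell2}d^{-\frac12}(a,b,c,d),\qquad x=a_4q^m .
\]
The deforming polynomial $\check\xi_\ell(m)$ of \cite{os} is then proportional to
$\xi(q^{-\frac12}x)$. Let $\mathsf P_{\ell,k}(x)$ be the $X_\ell$ $q$-Racah
polynomial of \cite{os} of degree $\ell+k$, made monic in $\eta(x)$. We show that
\begin{equation}
 \lim_{t\to1}P_{(\lambda,0)}(x;y^*)
 =\sum_{\lambda'\in S_n\lambda}\ \prod_{i=1}^n\mathsf P_{\ell,\lambda'_i}(x_i).
 \label{limit}
\end{equation}
For $n=1$ the right-hand side is the polynomial of \cite{os} itself. This is an
identity of rational functions of the parameters. We may thus assume that
$c_3c_4<1$ and that $q$ and the $c_r$ are algebraically independent. The
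$\eta(y_j^*)$ are then distinct and different from $\pm2$.

At $t=1$ we have $s^{-1}=p=q^{\frac12}$, and hence $A_j'^\pm=B_j'^\pm$. Since
$v(z^{-1})-v(z)=(1-c_3c_4)\varphi(z)$, the sum
$\sum_{j,\pm}B_j'^\pm(\rho(y_j^{\pm1})-1)$ has at most simple poles, all on
mirrors. It is invariant and bounded at infinity, so it is constant. By the
choice of $C$ it cancels $[t]C$ at $t=1$. Therefore $\cH$ has a limit, of the
form
\begin{gather*}
 \sum_i\mathsf h(x_i;y)-\sum_j(B_j'^+-B_j'^-)\,y_j\partial_{y_j}+U_0(y),\\
 \mathsf h(x_i;y)=\frac1{[q]}\sum_\pm A_i^\pm(T_i^{\pm1}-1)+U(x_i;y).
\end{gather*}
Here $U$ arises from the $t$-derivative of one factor of the second product in
\eqref{Adef}, and does not depend on $n$. The limiting energies are
\[
 \frac\gamma{[q]}\sum_i\bigl(\eta(\alpha q^{\lambda_i})-\eta(\alpha)\bigr)
 -\gamma\sum_j\mu_j\,\varphi(\beta q^{\ell-j}).
\]
They are distinct on $\Lambda$. Since $\cH$ is triangular in the basis
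\eqref{flat}, $P_\nu$ has a limit as well.

The Askey-Wilson difference equation for $\xi$, evaluated at $z=y_j^*$, is
precisely $B_j'^+(y^*)=B_j'^-(y^*)$. So the vector field vanishes at $y^*$, and
$P_{(\lambda,0)}(x;y^*)$ is a monic eigenfunction of $\sum_i\mathsf h(x_i;y^*)$.
The shift terms of $(q-1)\mathsf h(x;y^*)$ are those of the operator
$\widetilde{\mathcal H}_\ell$ in \S\,4 of \cite{os}. To compare the unshifted terms,
consider the map
\[
 f\mapsto\frac{v(z)f(q^{\frac12}z)-v(z^{-1})f(q^{-\frac12}z)}{\varphi(z)},
\]
which preserves the degree in $\eta$. For $n=1$ it sends $P_0(x;y^*)$ to a
multiple of $\xi$, by \eqref{QI}. It does the same to $\mathsf P_{\ell,0}$, by the
backward shift relation in \S\,5 of \cite{os}. These two monic polynomials are
therefore equal. Having a common eigenfunction, $(q-1)\mathsf h$ and
$\widetilde{\mathcal H}_\ell$ differ by a constant. The two sides of \eqref{limit}
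are now symmetric eigenfunctions of the same operator with the same leading
term. Different partitions as leading exponents give different eigenvalues, so
the two sides coincide.

\subsection{Multivariable Laguerre}

The construction also has a differential version with an absolutely continuous
weight. In this subsection $x_i,y_j>0$, and $R$ denotes the ordinary polynomials
which are symmetric in each set. Let $\theta>0$ and $g>2\ell+1$, and put
$\vartheta_i=x_i\partial_{x_i}$, $\vartheta'_j=y_j\partial_{y_j}$. The data are
\begin{gather}
 \zeta_{ij}\eqdef x_i+\theta y_j,\quad
 \Theta_{ij}\eqdef\vartheta_i+\theta\vartheta'_j+g,\quad
 \cM^{\rm L}\eqdef\{f\in R\,|\,\zeta_{11}\text{ divides }\Theta_{11}f\},\\
 w\eqdef\frac{\prod_ix_i^ge^{-x_i}\prod_{i<k}|x_i-x_k|^{2\theta}\,
 \prod_jy_j^{g/\theta}e^{-y_j}\prod_{j<k}|y_j-y_k|^{2/\theta}}
 {\prod_{i,j}(x_i+\theta y_j)^2},\\
 D_i\eqdef x_i^{-1}\vartheta_i(\vartheta_i+g),\qquad
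 D'_j\eqdef y_j^{-1}\vartheta'_j(\vartheta'_j+g/\theta),\\
 D\eqdef\sum_iD_i+\sum_jD'_j
 +2\theta\sum_{i<k}\frac{\vartheta_i-\vartheta_k}{x_i-x_k}
 +\frac2\theta\sum_{j<k}\frac{\vartheta'_j-\vartheta'_k}{y_j-y_k}
 -\sum_{i,j}\frac2{\zeta_{ij}}\,\Theta_{ij},\\
 \cH^{\rm L}\eqdef\sum_i\vartheta_i+\sum_j\vartheta'_j-D ,
\end{gather}
with all the denominators standing on the left. The result is the following.

{\it The operator $\cH^{\rm L}$ is diagonalisable on $\cM^{\rm L}$, with the
eigenvalues $n\ell+k$, $k\ge0$. The $k$-th eigenspace consists of polynomials of
degree $n\ell+k$ and has dimension $\#\{\nu\in\Lambda\,|\,|\nu|=k\}$. The
eigenspaces are mutually orthogonal, and they are complete in the symmetric part
of $L^2(w)$.}

We first check that $D\cM^{\rm L}\subset\cM^{\rm L}$. Write $\zeta=\zeta_{11}$,
$\Theta=\Theta_{11}$ and $\Theta f=\zeta\phi$. Clearly $Df\in R$. The terms of $D$
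which involve only $x_1$ and $y_1$ contribute
\[
 (D_1+D'_1)(\zeta\phi)-(D_1+\theta D'_1)f-2\Theta\phi
\]
to $\Theta Df$. On $\zeta=0$ the first term is $2\Theta\phi+(1+\theta)\phi$, while
$(D_1+\theta D'_1)f=x_1^{-1}(\vartheta_1-\theta\vartheta'_1)\Theta f
=(1+\theta)\phi$. So this contribution vanishes. The terms which couple $x_k$,
$k\ge2$, to $x_1$ or $y_1$ are
$S=2\theta(x_1-x_k)^{-1}(\vartheta_1-\vartheta_k)-2\zeta_{k1}^{-1}\Theta_{k1}$.
On $\zeta=0$ we have
\[
 S(\zeta\phi)=0,\qquad
 [\Theta,S]f=-\frac{2\theta x_1}{(x_1-x_k)^2}\,\Theta f=0 .
\]
The terms with $y_k$ are covered by the symmetry $x\leftrightarrow y$,
$(\theta,g)\to(1/\theta,g/\theta)$. The remaining terms commute with $\Theta$ and
$\zeta$. Hence $Df\in\cM^{\rm L}$. As $\cM^{\rm L}$ is graded and $D$ lowers the
degree by one, the eigenspaces of $\cH^{\rm L}$ are the images under $e^{-D}$ of
the homogeneous components of $\cM^{\rm L}$.

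The first argument of \S\,\ref{sec:exist} applies to $\cM^{\rm L}$, because
$A+\theta B+g\ne0$ for $A,B\ge0$. It bounds the dimensions of these components
from above by the stated numbers. For the lower bound take $t=q^\theta$ and
$c_3c_4=q^g$. The top degree parts of the $f_\nu$ with $|\nu|=k$ are independent
homogeneous solutions of \eqref{QItop}. Divided by $\log q$, this linear
condition tends to `$\Theta f=0$ on $x_1=y_1$' as $q\to1$. The dimension of a
kernel cannot drop in a limit. The substitution $y\to-\theta y$ then gives the
required elements of $\cM^{\rm L}$.

For the orthogonality, write
\[
 \cH^{\rm L}=-w^{-1}\Bigl(\sum_i\partial_{x_i}\,x_iw\,\partial_{x_i}
 +\sum_j\partial_{y_j}\,y_jw\,\partial_{y_j}\Bigr)+\sum_{i,j}\frac{2g}{\zeta_{ij}} .
\]
Since $\zeta_{ij}\ge x_i$ and $g>2\ell+1$, all the terms are integrable against
$w$ times a polynomial. Also $w$ vanishes on the walls $x_i=0$, $y_j=0$,
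$x_i=x_k$ and $y_j=y_k$. Integration by parts shows that $\cH^{\rm L}$ is
symmetric. Finally $\cM^{\rm L}\supset\prod\zeta_{ij}^2\cdot R$. The measure
$w\prod\zeta_{ij}^4$ has a finite exponential moment, so polynomials are dense in
its $L^2$ space. This proves the completeness.

Up to a gauge transformation, $\cH^{\rm L}$ is the rational deformed
Calogero-Moser operator of type $BC(n,\ell)$ with an oscillator term
\cite{sv,bc}. It is taken here on the real form on which the kinetic energy of
both sets of particles is positive.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summary and Comments}

The exceptional $q$-Racah polynomials extend to any number of variables and to
every coupling $0<t<1$, once the zeros of the deforming polynomial are treated
as particles. The positive weight, the completeness with missing degrees, the
second order difference equation, the product formula for the norms and the
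Darboux transformation all persist. In one respect the multivariable system is
simpler than its one-variable limit. The three term recurrence relation is lost
in one variable, whereas \eqref{rec} has the same nearest neighbour form as the
classical Pieri formula.

We have not established an analogue of shape invariance, and the operators
$\hat{\mathcal F}$ and $\hat{\mathcal B}$ are not claimed to have the least possible
order. The range \eqref{range} was chosen so that the second set of particles
stays on the unit circle. It differs from the range used in \cite{os}, and
\eqref{limit} is an identity of polynomials, not a limit of measures. The bound
on $g$ in the Laguerre case was chosen for simplicity. It would be interesting
to know whether the multi-indexed polynomials of \cite{osmulti} arise in a
similar way, from vector-valued states of the second set of particles.

\begin{thebibliography}{99}

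\bibitem{os}
S.\,Odake and R.\,Sasaki, ``The exceptional ($X_\ell$) ($q$)-Racah polynomials,''
Prog. Theor. Phys. {\bf125} (2011) 851--870.

\bibitem{gkm}
D.\,G\'omez-Ullate, N.\,Kamran and R.\,Milson, ``An extended class of orthogonal
polynomials defined by a Sturm-Liouville problem,'' J. Math. Anal. Appl.
{\bf359} (2009) 352--367.

\bibitem{quesne}
C.\,Quesne, ``Exceptional orthogonal polynomials, exactly solvable potentials and
supersymmetry,'' J. Phys. A {\bf41} (2008) 392001.

\bibitem{osmulti}
S.\,Odake and R.\,Sasaki, ``Multi-indexed ($q$-)Racah polynomials,''
J. Phys. A {\bf45} (2012) 385201.

\bibitem{duran}
A.\,J.\,Dur\'an, ``Exceptional Charlier and Hermite orthogonal polynomials,''
arXiv:1309.1175; ``Exceptional Hahn and Jacobi orthogonal polynomials,''
arXiv:1510.02579.

\bibitem{ggm}
M.\,\'A.\,Garc\'ia-Ferrero, D.\,G\'omez-Ullate and R.\,Milson, ``A Bochner type
characterization theorem for exceptional orthogonal polynomials,''
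arXiv:1603.04358; ``Classification of exceptional Jacobi polynomials,''
arXiv:2409.02656.

\bibitem{ptv}
S.\,Post, S.\,Tsujimoto and L.\,Vinet, ``Families of superintegrable Hamiltonians
constructed from exceptional polynomials,'' J. Phys. A {\bf45} (2012) 405202.

\bibitem{fhv}
M.\,Feigin, M.\,Halln\"as and A.\,P.\,Veselov, ``Quasi-invariant Hermite
polynomials and Lassalle-Nekrasov correspondence,'' Commun. Math. Phys.
{\bf386} (2021) 107--141.

\bibitem{koo}
T.\,H.\,Koornwinder, ``Askey-Wilson polynomials for root systems of type $BC$,''
Contemp. Math. {\bf138} (1992) 189--204.

\bibitem{vds}
J.\,F.\,van Diejen and J.\,V.\,Stokman, ``Multivariable $q$-Racah polynomials,''
Duke Math. J. {\bf91} (1998) 89--136, arXiv:q-alg/9607003.

\bibitem{osequi}
S.\,Odake and R.\,Sasaki, ``Equilibrium positions, shape invariance and
Askey-Wilson polynomials,'' arXiv:hep-th/0410109.

\bibitem{fs}
M.\,Feigin and A.\,Silantyev, ``Generalized Macdonald-Ruijsenaars systems,''
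Adv. Math. {\bf250} (2014) 144--192.

\bibitem{atai}
F.\,Atai, ``Source identities and kernel functions for the deformed
Koornwinder-van Diejen models,'' arXiv:1906.07807.

\bibitem{sv}
A.\,N.\,Sergeev and A.\,P.\,Veselov, ``Deformed quantum Calogero-Moser problems and
Lie superalgebras,'' Commun. Math. Phys. {\bf245} (2004) 249--278;
``$BC_\infty$ Calogero-Moser operator and super Jacobi polynomials,''
arXiv:0807.3858.

\bibitem{ahl}
F.\,Atai, M.\,Halln\"as and E.\,Langmann, ``Super-Macdonald polynomials:
orthogonality and Hilbert space interpretation,'' Commun. Math. Phys.
{\bf388} (2021) 435--468.

\bibitem{bc}
Yu.\,Berest and O.\,Chalykh, ``Deformed Calogero-Moser operators and ideals of
rational Cherednik algebras,'' arXiv:2002.08691.

\bibitem{chalykh}
O.\,Chalykh, ``Macdonald polynomials and algebraic integrability,''
Adv. Math. {\bf166} (2002) 193--259.

\bibitem{vdself}
J.\,F.\,van Diejen, ``Self-dual Koornwinder-Macdonald polynomials,''
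Invent. Math. {\bf126} (1996) 319--339, arXiv:q-alg/9507033.

\bibitem{sahi}
S.\,Sahi, ``Nonsymmetric Koornwinder polynomials and duality,''
Ann. Math. {\bf150} (1999) 267--282.

\bibitem{vdcomm}
J.\,F.\,van Diejen, ``Commuting difference operators with polynomial
eigenfunctions,'' Compositio Math. {\bf95} (1995) 183--233,
arXiv:funct-an/9306002.

\end{thebibliography}

\end{document}
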